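# Energy-momentum conservation and the coupling of matter to torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general covariance principle is applied to a single equation, the conservation law of energy-momentum, in a gravitational field with curvature, torsion and nonmetricity. Neither a Lagrangian nor minimal coupling is assumed. Matter is any regular, locally covariant theory, classical or quantum, that evolves causally and is generated by local observables. It is shown that, if the conservation law holds with any connection free of a length scale, it reduces to the law of general relativity. The whole theory is then locally and covariantly isomorphic to one in which torsion and nonmetricity are absent. The result is nonperturbative, and its converse also holds.

## 1. Introduction

General relativity couples matter to the Levi-Civita connection. Einstein–Cartan and metric-affine theories admit more general connections, whose torsion and nonmetricity act on the spin and hypermomentum of matter [1]. Covariance alone cannot decide between these possibilities. Arcos and Pereira [2], following Mosna and Pereira [3], proposed to decide by means of the general covariance principle. They wrote the free-particle equation in a nonholonomic frame, identified its inertial term with the difference $\Gamma-K$ between the connection and its contortion, and concluded that the resulting coupling is always equivalent to that of general relativity.

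Their argument concerns classical matter, metric-compatible connections, and couplings obtained by replacing one derivative by another. Moreover, its outcome is contained in the identification made, since $\Gamma-K$ is identically the Levi-Civita connection [4]. Later work has studied the minimal coupling of the usual fields to a general connection [4, 5], and the Noether identities of teleparallel matter actions [6]. It has also been stressed that the pointwise equivalence principle does not constrain conservation laws, and so leaves room for couplings to torsion [7].

As far as we know, the general results on these conservation laws go in one direction only. The Noether identities give the force exerted by a background field [1, 8, 9], and show that matter without hypermomentum conserves energy-momentum as in general relativity [10]. The converse cannot be read off from them. A vanishing force imposes four conditions on a current with up to 64 components, which may itself depend on the connection in an arbitrary way.

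The purpose of this paper is to prove that converse, and to do so without prescribing which connection enters the conservation law. We ask only that the special relativistic law $\partial_\mu\Theta^{\mu\nu}=0$ go over into $D_\mu\Theta^{\mu\nu}=0$ for *some* scale-free connection. We then show that torsion and nonmetricity have no effect on any observable. The conclusion of [2] is thereby derived, rather than built in, and it is extended to nonmetricity, to nonminimal couplings and to quantum matter. As in [2], the gravitational field is a given background, on which no field equation is imposed.

The idea is the following. If the connection exerts no force, it can be dragged by a diffeomorphism, with the metric kept fixed, without changing any later observation. A localized disturbance of the connection can thus be dragged out of the past of the observer, where it has no effect.

Our tools are the locally covariant theories and the relative Cauchy evolution of Brunetti, Fredenhagen and Verch [11, 12], extended to external sources by Fewster and Schenkel [13]. The use of global tetrads, and the passage from a trivial relative evolution to an isomorphism of theories, are modelled on Fewster's treatment of local Lorentz invariance [14]. Displacing supports is a classical device in the study of diffeomorphism groups [15]. We start by setting up this framework.

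## 2. General covariance principle for arbitrary matter

### 2.1 Passage from one background to another

A *background* is a triple $b=(M,e,B)$. Here $M$ is a connected four-manifold, and $e^a$ is a global tetrad whose metric $g=\eta_{ab}\,e^a\otimes e^b$ is globally hyperbolic. The tetrad fixes the orientation and time orientation, and spinors are referred to it. The tensor $B^\lambda{}_{\mu\nu}$ measures the departure of the connection $\Gamma$ from the Levi-Civita connection $\mathring\Gamma$. In the metric-affine case, $B=\Gamma-\mathring\Gamma$ is arbitrary. If only metric-compatible connections are admitted, $B$ is the torsion. All that follows holds for either choice.

We use standard facts of causality theory [16]. There is a smooth time function $t$, with range $\mathbb R$, whose level sets are acausal Cauchy surfaces. For compact $C$, the sets $J^\pm(C)$ are closed. The intersections of $J^-(C)$ with $J^+(C)$, and with the causal future of a Cauchy surface, are compact.

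A *region* is a connected, open, causally convex set. Relatively compact regions form a basis of the topology. A *Cauchy region* is a region containing a Cauchy surface, and it is a *past* (*future*) Cauchy region if it also contains its own past (future). For example, $\{t<t_1\}$ and $M\setminus J^+(C)$ are past Cauchy regions, and so is the intersection of two past Cauchy regions.

A *matter theory* assigns to each background an algebra $\mathcal A(b)$, which is a $*$-algebra in the quantum case and a Poisson algebra in the classical case. An *embedding* is a diffeomorphism of one background onto a region of another, preserving $e$ and $B$. The theory assigns a homomorphism to each embedding, respecting compositions and identities. For a region $O$, we denote by $\iota^b_O:\mathcal A(b|_O)\to\mathcal A(b)$ the homomorphism of the inclusion. We make the usual assumptions:

**(H1)** *Causal evolution.* If $U$ is a Cauchy region, $\iota^b_U$ is an isomorphism.

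**(H2)** *Additivity.* For any cover of $M$ by regions $O$, the images of the $\iota^b_O$ generate $\mathcal A(b)$.

Let $b$ and $b'$ be backgrounds on $M$ which agree on a common future or past Cauchy region $U$. Their observables are then identified by

$$
\tau^\pm(b',b)=\iota^{b'}_U\,(\iota^b_U)^{-1},\tag{1}
$$

with the upper sign for the future case. Passing to intersections shows that (1) does not depend on $U$, and that

$$
\tau^\pm(b'',b')\,\tau^\pm(b',b)=\tau^\pm(b'',b),\qquad
\tau^\pm(b',b)\,\iota^b_O=\iota^{b'}_O\quad\text{for } O\subset U.\tag{2}
$$

We call $b$ and $b'$ *neighbours* if they agree outside a compact set $C$. The sets $J^\pm(C)$ are then the same for both, and both maps (1) exist, with $U=M\setminus J^\mp(C)$. We write

$$
b\sim b'\quad\text{if}\quad \tau^+(b',b)=\tau^-(b',b).\tag{3}
$$

This is an equivalence relation. It means that no later observation can tell whether matter has crossed $b$ or $b'$. In terms of the relative Cauchy evolution

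$$
R_b(b')=\tau^-(b,b')\,\tau^+(b',b),
$$

two neighbours of $b$ satisfy $b'\sim b''$ if and only if $R_b(b')=R_b(b'')$.

### 2.2 Energy-momentum and hypermomentum

For each $b$, fix a set of generators $X$ of $\mathcal A(b)$, and a family of linear functionals $\omega$ that separates its elements. A *reading* is a function

$$
F(b')=\omega\big(R_b(b')X\big)
$$

on the neighbours of $b$. Two neighbours are equivalent under (3) exactly when all readings agree on them. Since small compactly supported changes of the metric preserve global hyperbolicity [17], we can assume:

**(H3)** *Regularity.* Readings are $C^1$ along smooth finite-dimensional families of backgrounds that agree outside a fixed compact set. The derivative at each background is a linear function of the variation $(\delta e,\delta B)$.

**(H4)** *Local Lorentz invariance.* The derivative vanishes when $\delta B=0$ and $\delta e$ is an infinitesimal local Lorentz transformation.

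The derivative of a reading at a background $b$ therefore has the form

$$
dF_b=\Theta_b(\delta g)+\Delta_b(\delta B).\tag{4}
$$

This defines the energy-momentum $\Theta$ and the hypermomentum $\Delta$, which reduces to spin in the metric-compatible case. In Lagrangian models they are, up to constant factors, the expected commutators or Poisson brackets of $X$ with the smeared currents [11, 13]. Equations involving $\Theta$ and $\Delta$ are understood to hold for all readings, and all variations have compact support. Notice that, if (4) vanishes along a path of neighbours, its end points are equivalent.

Let $\phi_u$ be the flow of a compactly supported vector field $\xi$. It is an embedding of $\phi_u^*b$ onto $b$, equal to the identity outside a compact set. Both maps $\tau^\pm(b,\phi_u^*b)$ thus coincide with its homomorphism, and $\phi_u^*b\sim b$. Differentiating, we get the Noether identity

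$$
\Theta_b(\mathcal L_\xi g)+\Delta_b(\mathcal L_\xi B)=0.\tag{5}
$$

Finally, we exclude matter that is blind to the conformal geometry:

**(H5)** *Nontriviality.* For some background with $B=0$, some reading and some trace-free $h$, one has $\Theta_b(h)\neq0$.

### 2.3 Applying the principle to the conservation law

By a *coupling prescription* we mean a connection $A$ built smoothly and covariantly from finitely many derivatives of $g$ and $B$, and containing no length scale. That is, $A$ is unchanged when $g$ is multiplied by a constant at fixed $B$. The connections $\Gamma$ and $\mathring\Gamma$, and all their affine combinations, are examples.

A standard scaling argument [18] gives the form of $A$. At the origin of Riemann normal coordinates, $A-\mathring\Gamma$ is a smooth function $a(g_2,g_3,\dots;B_0,B_1,\dots)$ of the Taylor coefficients of $g$ and $B$. Pulling back by $x\mapsto ux$, and dividing the metric by $u^2$, we find

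$$
a(u^2g_2,u^3g_3,\dots;uB_0,u^2B_1,\dots)=u\,a(g_2,g_3,\dots;B_0,B_1,\dots).
$$

Differentiation at $u=0$ shows that $A-\mathring\Gamma$ is linear in $B$, with constant Lorentz-invariant coefficients in the tetrad basis.

The general covariance principle now requires that $\partial_\mu\Theta^{\mu\nu}=0$ remain valid when $\partial_\mu$ is replaced by the covariant derivative of $A$. Whatever index positions and density weight are chosen for $\Theta$, the outcome is

$$
\mathring\nabla_\mu\Theta^\mu{}_\nu=S_{\nu\alpha\beta}(B)\,\Theta^{\alpha\beta},\tag{6}
$$

where $S$ is symmetric in $\alpha\beta$ and linear in $B$, with Lorentz-invariant coefficients. We write $(\xi\cdot S)_{\alpha\beta}=\xi^\nu S_{\nu\alpha\beta}$. Smeared with $\xi$, equation (6) becomes

$$
\Theta_b\big(\mathcal L_\xi g+2\,\xi\cdot S(B)\big)=0.\tag{7}
$$

This is the only form of the principle that we use. It is weaker than an operator equation, as it ignores multiples of the identity. By (5), it is equivalent to

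$$
\Delta_b(\mathcal L_\xi B)=2\,\Theta_b\big(\xi\cdot S(B)\big).\tag{8}
$$

The law of general relativity is the case $S=0$.

## 3. Universality of the Levi-Civita coupling

### 3.1 Displacing a disturbance

In this subsection all tetrads are related by Weyl rescalings, so that the causal structure is fixed. For $p\in M$, put

$$
p^\perp=M\setminus\big(J^+(p)\cup J^-(p)\big).
$$

This set is open. It is not empty, since it contains the rest of the level set of $t$ through $p$.

Suppose that $b$ and $b'$ agree outside a compact set disjoint from $J^+(p)$. We write $b\sim_pb'$ if $\tau^+(b',b)\,\iota^b_O=\tau^-(b',b)\,\iota^b_O$ for some region $O\ni p$. For small $O$, this amounts to $\tau^-(b',b)\,\iota_O^b=\iota_O^{b'}$. The following properties hold.

(i) The relation $\sim_p$ is an equivalence relation, and is implied by $\sim$. This follows from (2).

(ii) If $b$ and $b'$ agree outside a compact set $C\subset p^\perp$, then $b\sim_pb'$. In fact, a small $O$ lies in both $M\setminus J^+(C)$ and $M\setminus J^-(C)$, so (2) applies with both signs.

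(iii) If $b$ and $b'$ agree outside a compact set $C$, and $b\sim_pb'$ for all $p\notin J^-(C)$, then $b\sim b'$. In fact, by (H2) the maps $\tau^\pm$ agree on the observables of $M\setminus J^-(C)$, which by (H1) are all the observables.

We also need a geometrical fact. Call a diffeomorphism *$p$-admissible* if it is a finite product of flows of vector fields with compact support in $M\setminus J^+(p)$. The inverse of such a map is again $p$-admissible.

(iv) Let $C$ be a closed coordinate ball with $p\notin J^-(C)$, and let $W\subset p^\perp$ be open and nonempty. Then some $p$-admissible $\phi$ satisfies $\phi(C)\subset W$.

To see this, notice that $M\setminus J^+(p)$ is connected and contains $C$ and $W$. Some $p$-admissible $\phi_2$ therefore carries the centre of $C$ into $W$. A cut-off radial flow $\phi_1$ shrinks $C$ into $\phi_2^{-1}(W)$, and we take $\phi=\phi_2\circ\phi_1$.

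### 3.2 The conservation law: fixing the connection

Let us assume (7) in all backgrounds. Take first a background in which $B$ vanishes on an open set $W$, and let $\xi$ and a variation $k$ of $B$ be supported in $W$. We apply (8) to $B+\epsilon k$, divide by $\epsilon$, and let $\epsilon\to0$. By (H3),

$$
\Delta_b(\mathcal L_\xi k)=2\,\Theta_b\big(\xi\cdot S(k)\big).\tag{9}
$$

Suppose that $k$ is supported in a chart inside $W$, and let $\chi$ be a cut-off in that chart, equal to one near the support of $k$. We use (9) once with the pair $(\chi x^\mu\partial_\mu,\,k)$, and once with the pairs $(\chi\partial_\mu,\,x^\mu k)$, summed over $\mu$. The right-hand sides are equal. On the left, since $k$ has one upper and two lower indices,

$$
\mathcal L_{x^\mu\partial_\mu}k=x^\mu\partial_\mu k+k,\qquad
\sum_\mu\mathcal L_{\partial_\mu}(x^\mu k)=x^\mu\partial_\mu k+4k.
$$

Subtraction gives $3\Delta_b(k)=0$. By a partition of unity, $\Delta_b$ vanishes on all variations supported in $W$. Equation (9) then yields

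$$
\Theta_b\big(\xi\cdot S(k)\big)=0\tag{10}
$$

for all $\xi$ and $k$ supported in $W$.

The values of $\xi\cdot S(k)$ at a point span a Lorentz-invariant subspace $E$ of the symmetric tensors, the same at every point in the tetrad basis. By (10), $\Theta_b$ annihilates every section of $E$ supported in $W$. Taking $W=M$, we see from (H5) that $E$ cannot contain all trace-free tensors. These form an irreducible representation, inequivalent to the trace part. Hence either $E=0$, or $E$ is spanned by $g$. In the first case $S=0$, and there is nothing more to prove. In the second,

$$
S_{\nu\alpha\beta}=s_\nu(B)\,g_{\alpha\beta},\qquad
\Theta_b(fg)=0\ \text{ if } B=0 \text{ near the support of } f.\tag{11}
$$

We now show that, in this second case, the trace vanishes in every background. The covector $s_\nu(B)$ is unchanged by a Weyl rescaling of the tetrad, because it is linear in $B$ and both have one more lower than upper index. For a compactly supported function $f$, consider the path

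$$
\big(\exp(f+\sigma_u)\,e,\ \phi_u^*B\big),\qquad
\sigma_u=-\int_0^u\xi^\nu s_\nu(\phi_v^*B)\,dv,
$$

where $\phi_u$ is the flow of $\xi$. Along it, (8) gives

$$
\frac{dF}{du}=2\,\Theta(\dot\sigma_u\,g)+2\,\Theta(\xi^\nu s_\nu\,g)=0.
$$

Let us abbreviate $(\exp(f)\,e,B)$ by $[f,B]$. Composing such paths, we obtain for every $p$-admissible $\phi$

$$
[f,B]\sim[f+\sigma,\phi^*B],\tag{12}
$$

where $\sigma$ has compact support disjoint from $J^+(p)$ and does not depend on $f$.

Now let $B$ be arbitrary, let $f$ be supported in a closed coordinate ball $C$, and take $p\notin J^-(C)$. By modifying $B$ in a compact subset of $p^\perp$, we obtain a tensor $\hat B$ that vanishes on a nonempty open set $W\subset p^\perp$. With $\phi$ given by (iv), $\phi^*\hat B$ vanishes near $C$. Consequently

$$
[0,B]\sim_p[0,\hat B]\sim[\sigma,\phi^*\hat B]\sim[f+\sigma,\phi^*\hat B]\sim[f,\hat B]\sim_p[f,B].
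$$

The outer steps are (ii), the second and fourth are (12), and the middle one follows by integrating (11) along $[uf+\sigma,\phi^*\hat B]$. Property (iii) gives $[0,B]\sim[f,B]$. Replacing $f$ by $uf$ and differentiating, we find $\Theta_b(fg)=0$, and a partition of unity extends this to every $f$.

In both cases, therefore, the term containing $S$ drops out of (7), leaving

$$
\Theta_b(\mathcal L_\xi g)=0.\tag{13}
$$

Whatever prescription we start from, the conservation law is that of general relativity.

### 3.3 Decoupling of torsion and nonmetricity

From now on we assume (13), keep the tetrad fixed, and label backgrounds by $B$ alone. By (5), $\Delta_b(\mathcal L_\xi B)=0$. Hence $B\sim\phi^*B$ for every $B$ and every $p$-admissible $\phi$.

Let $B'-B$ be supported in a closed coordinate ball $C$, and take $p\notin J^-(C)$. By (iv), there is a $p$-admissible $\phi$ with $\phi^{-1}(C)\subset p^\perp$. The tensors $\phi^*B$ and $\phi^*B'$ agree outside $\phi^{-1}(C)$, so that

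$$
B\sim\phi^*B\sim_p\phi^*B'\sim B'.
$$

Property (iii) gives $B\sim B'$. Any compactly supported change is a finite sum of changes supported in balls, which can be made one after the other. Thus

$$
B\sim B'\quad\text{whenever } B'-B \text{ has compact support}.\tag{14}
$$

By (4), this is equivalent to $\Delta_b=0$ in every background.

The same construction gives an exact formula for theories that do not obey (13). Let $\phi_u$ be the piecewise smooth path of flows from the identity to $\phi$, with $\partial_u\phi_u^*B=\mathcal L_{\xi_u}\phi_u^*B$. For a reading of an observable located sufficiently near $p$, property (ii) gives $F(\phi^*B')=F(\phi^*B)$. Integrating (5), we get

$$
F(B')-F(B)=\int_0^1\Big[\Theta_{\phi_u^*B'}(\mathcal L_{\xi_u}g)-\Theta_{\phi_u^*B}(\mathcal L_{\xi_u}g)\Big]\,du.\tag{15}
$$

The entire local effect of the disturbance is thus expressed through the force density $\mathring\nabla_\mu\Theta^{\mu\nu}$, integrated along its displacement.

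### 3.4 Translations in the connection space as isomorphisms

Equation (14) refers to compactly supported changes. We now use it to remove $B$ altogether.

Suppose first that $k=B'-B$ vanishes on a past Cauchy region $U^-$ and on a future Cauchy region $U^+$. Let $O$ be a region with compact closure in $U^+$. The support of $k$ lies in the future of a Cauchy surface, and so meets $J^-(\bar O)$ in a compact set. Choose a compactly supported $\rho$ equal to one on that set, and put $B''=B+\rho k$.

By (14) and (2), both maps $\tau^\pm(B'',B)$ take $\iota^B_O$ to $\iota^{B''}_O$. Furthermore, $B''$ and $B'$ agree on $U^+$ and on the past Cauchy region $U^-\cup I^-(O)$, each of which contains $O$. Both maps $\tau^\pm(B',B'')$ therefore take $\iota^{B''}_O$ to $\iota^{B'}_O$. As these regions $O$ cover $U^+$, (H1) and (H2) give

$$
\tau^+(B',B)=\tau^-(B',B).\tag{16}
$$

Now let $B$ and $B'$ be arbitrary. Choose a tensor $B''$ that agrees with $B$ on a past Cauchy region and with $B'$ on a future one, and define the isomorphism

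$$
\tau(B',B)=\tau^+(B',B'')\,\tau^-(B'',B).\tag{17}
$$

Any two choices of $B''$ satisfy (16), so by (2) the map (17) does not depend on the choice. It has three further properties.

*Composition.* Given $B_1$, $B_2$ and $B_3$, let $B_{21}$ pass from $B_1$ to $B_2$ during $0\le t\le1$, and let $B_{32}$ pass from $B_2$ to $B_3$ during $2\le t\le3$. Let $B_{31}$ equal $B_{21}$ for $t<2$ and $B_{32}$ for $t>1$. These three tensors agree with $B_2$ on the Cauchy region $Y=\{1<t<2\}$. Hence

$$
\tau^-(B_{32},B_2)\,\tau^+(B_2,B_{21})=\iota_Y^{B_{32}}\big(\iota_Y^{B_{21}}\big)^{-1}=\tau^+(B_{32},B_{31})\,\tau^-(B_{31},B_{21}).
$$

Multiplying by $\tau^+(B_3,B_{32})$ on the left and by $\tau^-(B_{21},B_1)$ on the right, we obtain

$$
\tau(B_3,B_2)\,\tau(B_2,B_1)=\tau(B_3,B_1).\tag{18}
$$

*Locality.* We claim that

$$
\tau(B',B)\,\iota_O^B=\iota_O^{B'}\quad\text{if } B=B' \text{ on the region } O.\tag{19}
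$$

Let $V$ be a region with compact closure in $O$, and let $t_1<t<t_2$ on $\bar V$. The closed sets

$$
Z^-=\{t\le t_1\}\cup J^-(\bar V),\qquad Z^+=\{t\ge t_2\}\cup J^+(\bar V)
$$

intersect in $J^-(\bar V)\cap J^+(\bar V)$, which lies in $O$ by causal convexity. There is consequently a smooth $\chi$ equal to zero on $Z^-\setminus O$ and to one on $Z^+\setminus O$. The tensor $B''=B+\chi(B'-B)$ equals $B$ on $Z^-$ and $B'$ on $Z^+$. These sets contain, respectively, a past and a future Cauchy region containing $V$. By (2) and (17), equation (19) holds on the observables of $V$, and (H2) extends it to those of $O$.

*Covariance.* For a region $O$, let $\tau_O$ be the map (17) constructed in $O$, regarded as a spacetime of its own. We claim that

$$
\tau(B',B)\,\iota_O^B=\iota_O^{B'}\,\tau_O(B',B).\tag{20}
$$

Suppose first that $B'-B$ has compact support $C\subset O$. By (19), applied in $M$ and in $O$, the two sides agree on the observables of $O\setminus J^+(C)$. This is a Cauchy region of $O$, so (20) follows from (H1).

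In general, take a region $V$ with compact closure in $O$, and a function $\rho$ with compact support in $O$ and equal to one on $V$. Put $B''=B'+\rho(B-B')$. For the pair $(B'',B)$, equation (20) holds on the observables of $V$, by (19). For the pair $(B',B'')$, it holds by the case just treated. Composition (18) and additivity (H2) complete the proof of (20).

Every embedding is an isomorphism of backgrounds followed by an inclusion, and the construction (17) is intrinsic. Therefore the isomorphisms

$$
\alpha_B=\tau(0,B):\ \mathcal A(M,e,B)\longrightarrow\mathcal A(M,e,0)\tag{21}
$$

commute with all embeddings.

Conversely, let $\alpha'_B$ be any family of isomorphisms with this property. Commutation with the inclusions in (1) gives $\alpha'_{B'}\,\tau^\pm(B',B)=\alpha'_B$. This implies (14), and hence (13) by the Noether identity. Inserted in (17), it also gives $\alpha'_B=\alpha'_0\,\tau(0,B)$. We have thus proved the following result.

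*For a matter theory satisfying (H1)–(H5), these statements are equivalent:*

*(a) For some coupling prescription, the conservation law (7) holds in every background.*

*(b) The conservation law (13) of general relativity holds in every background.*

*(c) The hypermomentum $\Delta_b$ vanishes in every background.*

*(d) There are isomorphisms $\mathcal A(M,e,B)\to\mathcal A(M,e,0)$ commuting with all embeddings.*

*The isomorphisms in (d) are unique if they are required to be the identity for $B=0$. Under (a), either $S=0$, or $S$ is a pure trace and $\Theta$ is traceless.*

Assumption (H5) enters only in passing from (a) to (b). Subsections 3.3 and 3.4 use only that diffeomorphisms act on $B$, and that the difference of two values of $B$ is a tensor. The equivalence of (b), (c) and (d) therefore persists when $\Theta$ is defined by varying the metric at fixed $\Gamma$, as is customary in metric-affine gravity.

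### 3.5 Particular cases

Consider the bosonic fields of wave type and the fermionic fields of Dirac type quantized in [19]. Let their lower-order coefficients be arbitrary smooth, covariant, local functions of $e$ and $B$, subject to formal self-adjointness. For these models, (H1) expresses the well-posedness of the Cauchy problem, and (H2) follows by decomposing test functions. Assumption (H3) follows from the smooth dependence of solutions on the coefficients, using functionals with distributional correlation functions. Lorentz covariance of the field equation gives (H4), and (H5) holds because the principal part depends on the conformal metric. Explicit derivatives of $R_b$ can be found in [11, 13, 20].

For such linear fields, (21) is a field redefinition. It is dual to a linear bijection between the solution spaces for $B$ and for $B=0$, which by (20) commutes with restriction to regions. On Cauchy data this bijection cannot enlarge supports. By Peetre's theorem [21], it is locally a differential operator, and so is its inverse. The redefinition is needed: for a real scalar $w$ built from $g$ and $B$, the equation $\exp(iw)(\Box+m^2)\exp(-iw)\Phi=0$ depends on $B$ but satisfies (d).

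The Einstein–Cartan coupling of a Dirac field illustrates the content of the theorem. It involves only the totally antisymmetric torsion, which drops out of the divergence of a symmetric tensor. The *form* of (6) thus gives no hint of it. The axial current, however, does not commute with the fields, so (c) fails. This coupling consequently violates (7) for every prescription.

Finally, (H2) cannot be omitted. From $B$ alone, without using the metric, we build

$$
v_\nu=B^\lambda{}_{\lambda\nu},\qquad
\beta=\tfrac12\,v_\lambda B^\lambda{}_{\mu\nu}\,dx^\mu\wedge dx^\nu,\qquad
\Omega(B)=\beta\wedge\beta.
$$

Take a Klein–Gordon field that does not couple to $B$. When the Cauchy surfaces are compact, adjoin a central generator $Q_\Sigma$ for each smooth spacelike Cauchy surface $\Sigma$. Require $Q_{\Sigma'}-Q_\Sigma$ to be the oriented integral of $\Omega$ between the two surfaces. A compact spacelike Cauchy surface of a region is also a Cauchy surface of $M$ [22], so embeddings act by $Q_\Sigma\mapsto Q_\Sigma$. This defines a theory satisfying (H1) and (H3)–(H5), with

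$$
R_b(b')\,Q_\Sigma=Q_\Sigma+\int_M\big[\Omega(B')-\Omega(B)\big].
$$

The shift is independent of the tetrad, so (b) holds. Now take $B=0$, and let $B'$ be a bump function $f$ times the vector-valued two-form

$$
\partial_1\otimes(dx^0\wedge dx^1+dx^2\wedge dx^3)+\partial_2\otimes dx^2\wedge(dx^0+dx^1).
$$

Then $v=f\,dx^1$ and $\Omega(B')=2f^4\,d^4x$. The shift is nonzero, and (c) fails.

## 4. Final remarks

We have shown that the general covariance principle need be imposed on only one equation. If energy-momentum is conserved with respect to any scale-free connection, then all local matter physics is that of a theory coupled to the metric alone. Curvature couplings are allowed, as they are in general relativity, but no coupling to torsion or nonmetricity survives the identification (21). The coupling of [2] is the special case in which this identification is the identity.

Arcos and Pereira also suggested that the choice of connection might be a kind of gauge choice in a quantum theory. For quantum matter on a classical background, equations (18)–(20) give this idea a precise form. Translations in the connection space act by local, covariant isomorphisms obeying the composition law, and they do so exactly when energy-momentum is conserved. Nothing is claimed here about a quantized gravitational field.

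The result is related to Schiff's conjecture that universal free fall implies metric coupling [23], and (15) is similar in spirit to the energy arguments given in its support [24]. Our hypothesis, however, is the exact conservation law, which is stronger than the geodesic motion of unpolarized bodies. We have also assumed that matter propagates within the light cones of $g$. Prescriptions containing a length scale have not been classified.

None of this makes Einstein–Cartan theory inconsistent, and whether matter obeys (7) is a question for experiment. The theorem identifies what any such theory must give up. Within (H1)–(H5), torsion or nonmetricity can affect an observable only by violating the conservation law of energy-momentum, and equation (15) determines the effect from that violation.
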